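\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}_{s,k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Optimal Space--Breadth Tradeoffs for\\ Language Generation in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the memory needed for \textit{language generation in the limit} from $\C$, the languages recognized by DFAs with at most $s$ states over $k\ge2$ symbols. A learner reads an adversarial enumeration of a target $K$ and must eventually output subsets of $K$ that omit at most $\Delta$ strings. Flammarion, Pabbaraju, Papazov, Stouras, and Svensson achieved $\Delta=O(k^{2s-2})$ in polynomial space and showed that $\Delta\le k^{(1-\varepsilon)s}$ requires $k^{\Omega(\varepsilon s)}$ bits. Let $N=1+k+\dots+k^{s-2}$. We prove that for every $\Delta$ the optimal memory is $\Theta(\max\{N-\Delta,0\}+ks\log s)$ bits. The best gap in polynomial space is therefore $N-\poly(s,k)$, and exact identification takes $N+O(ks\log s)$ bits. As $s$ grows, any gap $o(N)$ costs $(1-o(1))N$ bits, asymptotically as much as identification. The natural guess that the optimum is always $N-\Delta$ up to polynomial terms is false: it is smaller by $\Theta(\min\{\Delta,N-\Delta\})$. Finally, if hallucinations are allowed and counted as errors, the optimal memory falls to $N/(\Delta+1)$ up to polynomial factors.
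\end{abstract}

\noindent\textbf{Keywords:} Language Generation in the Limit, Finite-State Automata, Streaming Lower Bounds

\section{Introduction}\label{sec:intro}

A language model sees only valid text and keeps a bounded summary of it. From that summary it should produce as much of the language as possible, and nothing else. How much of the language does each bit of memory buy?

\textbf{Identification and Generation in the Limit.} In the model of \citet{gold}, an adversary lists the strings of an unknown language, and the learner must eventually name that language. \citet{angluin} characterized the collections for which this is possible. They include all finite collections but exclude the collection of all regular languages. \citet{km} asked only that the learner eventually produce new valid strings, and showed that every countable collection admits such a learner. A generator of this kind may cover little of its target, and later work studies how much \textit{breadth} can be guaranteed \citep{kmv,cp,kw}.

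\textbf{Space-Efficient Generation.} \citet{fppss} introduced a version of the problem in which memory is measured in bits. The target lies in $\C$, the collection of languages accepted by deterministic finite automata (DFAs) with at most $s$ states over $k$ symbols. The hypothesis must eventually avoid all strings outside the target, called \textit{hallucinations}, and may miss at most $\Delta$ target strings. They gave a $\poly(s,k)$-space learner with \textit{generation gap} $\Delta=O(k^{2s-2})$. They also showed that $m$ bits force a gap of order $k^s/m^2$, up to factors polynomial in $k$. To our knowledge, these are the best bounds previously known. They place the polynomial-space gap between roughly $k^s$ and $k^{2s}$, and the memory for exact identification between roughly $k^{s/2}$ and $k^{2s}$.

Other work restricts memory in different ways. \citet{kmsv} limit the learner to a few past examples or to its last guess, and show that the last guess suffices to learn any finite collection up to finitely many errors. \citet{ks} compare success criteria for learners that use finitely many memory states. Neither work gives the number of bits needed for $\C$.

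\textbf{Overview and Contributions.} We close both of the intervals above and determine the whole tradeoff up to a constant factor. The answer depends on the number $N$ of strings of length at most $s-2$. All longer strings can be learned with $O(ks\log s)$ bits, which is optimal. Beyond that, each string removed from the worst-case gap costs between one third of a bit and one bit on average. Thus $o(N)$ bits of memory recover only a vanishing fraction of the $N$ short strings. This cost comes from the ban on hallucinations. If they are counted like omissions, memory and error are inversely proportional up to polynomial factors.

\textbf{Roadmap.} Section~\ref{sec:framework} recalls the model and states the results. Section~\ref{sec:upper} constructs the learners, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Framework and Main Results}\label{sec:framework}

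Fix $s,k\ge2$ and $\Sigma=\{0,\dots,k-1\}$. A DFA $A$ has a total transition function, and $L(A)$ denotes its language. Throughout, we write
\[
U=\{w\in\Sigma^*:|w|\le s-2\},\qquad N=|U|=\frac{k^{s-1}-1}{k-1},\qquad b=ks\log_2s .
\]
Note that $k^{s-2}\le N<2k^{s-2}$. Constants hidden in $O$, $\Omega$, and $\Theta$ are absolute.

A learner is a deterministic algorithm that knows $s$, $k$, and $\Delta$. It reads strings $w_1,w_2,\dots$ one symbol at a time, and after each $w_t$ it prints a DFA $\A(t)$ on a write-only tape. It \textit{uses $m$ bits} if it has at most $2^m$ memory states. Our upper bounds count all working space. Our lower bounds count only the states held between strings, and allow arbitrary computation.

\begin{definition}[Generation Gap; \citealp{fppss}]\label{def:gap}
A learner $\A$ generates in the limit from $\C$ with gap $\Delta$ if, for every $K\in\C$ and every enumeration of $K$ (repetitions allowed), all sufficiently large $t$ satisfy
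\[
L(\A(t))\subseteq K\qquad\text{and}\qquad|K\setminus L(\A(t))|\le\Delta .
\]
For an integer $\Delta\ge0$, let $m^\star(\Delta)$ be the least memory of such a learner. Let $m^\triangle(\Delta)$ be the least memory when the two conditions are replaced by $|L(\A(t))\sd K|\le\Delta$.
\end{definition}

Our main theorem covers every alphabet size $k\ge2$, every state bound $s\ge2$, and every gap.

\begin{theorem}[Optimal Space--Breadth Tradeoff]\label{thm:main}
For every $\Delta\ge0$,
\[
\max\Big\{N-3\Delta,\ \frac{N-\Delta}{3},\ (k-1)s\log_2s\Big\}\ \le\ m^\star(\Delta)\ \le\ \max\{N-\Delta,0\}+O(ks\log s).
\]
In particular, $m^\star(\Delta)=\Theta(\max\{N-\Delta,0\}+ks\log s)$. The learner in the upper bound eventually captures every target string of length at least $s-1$.
\end{theorem}

The following special cases are immediate. They compare directly with the two main theorems of \citet{fppss}.

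\begin{corollary}[Polynomial Space and Small Gaps]\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] Gap $N=\Theta(k^{s-2})$ is achievable with $O(ks\log s)$ bits. Every $m$-bit learner has gap at least $N-3m$, so polynomial space forces gap at least $N-\poly(s,k)$.
\item[(ii)] Exact identification needs $N$ bits, and $N+O(ks\log s)$ bits suffice.
\item[(iii)] For fixed $\varepsilon>0$ and $\Delta\le k^{(1-\varepsilon)s}$, we have $m^\star(\Delta)=(1\pm o(1))N$ as $s\to\infty$.
\end{enumerate}
\end{corollary}

The learner behind Theorem~\ref{thm:main} first finds the target up to finitely many strings, using the search procedure of \citet{fppss} with a cheaper ordering of the DFAs. We then show that the remaining errors all lie in $U$. The learner spends one bit on each of $N-\Delta$ strings of $U$ and omits the rest.

The earlier lower bound reduces from the Index problem and hides one large block of strings. Ours hides a single string, using the targets $\Sigma^*$ and $\Sigma^*\setminus\{x\}$. A learner that cannot rule out $\Sigma^*\setminus\{x\}$ must omit $x$, and these omissions add up over all $x$. We bound their number in two ways. The first is a three-party rectangle bound modeled on \citet{kaibel}. The second uses recurrent memory states and gives the sharp leading term for small gaps.

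Theorem~\ref{thm:main} suggests the exact law $m^\star(\Delta)=N-\Delta\pm\poly(s,k)$ for $\Delta\le N$. Our next result disproves it.

\begin{theorem}[Less Than One Bit per String]\label{thm:saving}
There are absolute constants $c>0$ and $s_0$ such that for all $s\ge s_0$ and $0\le\Delta\le N$,
\[
m^\star(\Delta)\le N-\Delta-c\min\{\Delta,N-\Delta\}+O(ks\log s).
\]
\end{theorem}

Conversely, Theorem~\ref{thm:main} gives $m^\star(\Delta)\ge N-\Delta-2\min\{\Delta,N-\Delta\}$. The saving over $N-\Delta$ is therefore $\Theta(\min\{\Delta,N-\Delta\})$, up to an additive $O(ks\log s)$.

The bounds of \citet{fppss} are the same for both objectives in Definition~\ref{def:gap}. The optimal bounds are very different.

\begin{theorem}[Tradeoff with Hallucinations]\label{thm:relaxed}
For $0\le\Delta<N$,
\[
\frac{1}{4k}\cdot\frac{N}{\Delta+1}\ \le\ m^\triangle(\Delta)\ \le\ O(ks^2\log s\log k)\cdot\frac{N}{\Delta+1}.
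\]
\end{theorem}

For example, total error $\lfloor N/2\rfloor$ is achievable in polynomial space, while the same gap without hallucinations needs at least $N/6$ bits.

\section{Upper Bounds}\label{sec:upper}

We write $K\sim L$ if $K\sd L$ is finite, and call such languages \textit{hyper-equivalent}. In this section, candidate DFAs have states $1,\dots,s$ and initial state $1$. They recognize exactly the languages of $\C$. There are $2^ss^{ks}\le2^{2b}$ of them, and each is encoded in $O(b)$ bits.

\subsection{Learning the target up to finitely many strings}

The procedure below is that of \citet{fppss}; compare also \citet{kmsv}. The only change is the order on DFAs, which we choose so that it needs no topological sort.

Let $J=\{w:s^2\le|w|<2s^2\}$, ordered by length and then lexicographically. Set $A<A'$ if the first string of $J$ in $L(A)\sd L(A')$ belongs to $L(A')$. If there is no such string, compare the encodings. This is the lexicographic order on pairs consisting of a characteristic vector on $J$ and an encoding, so it is total. The next lemma is proved in Appendix~\ref{app:upper}.

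\begin{lemma}[Properties of the Order]\label{lem:order}
If $L(A)\setminus L(A')$ is finite and $L(A')\setminus L(A)$ is infinite, then $A<A'$. Moreover, in $O(b)$ space one can test $L(A)\sim L(A')$, find the least DFA, and find the successor of a given DFA.
\end{lemma}

\begin{quote}
\textsc{Advance}: Start with the least DFA $A$. Run each input string through $A$. If $A$ rejects it, replace $A$ by its successor.
\end{quote}

\begin{proposition}[Convergence up to Hyper-Equivalence]\label{prop:advance}
\textsc{Advance} uses $O(b)$ bits. On every enumeration of $K\in\C$, it converges to a DFA $A$ with $L(A)\sim K$.
\end{proposition}

\begin{proof}
The space bound follows from Lemma~\ref{lem:order}. Let $A^\star$ recognize $K$. It accepts every input string, so the procedure never passes it and converges to some $A\le A^\star$. Every string read after convergence lies in $L(A)$, so $K\setminus L(A)$ is finite. If $L(A)\setminus K$ were infinite, Lemma~\ref{lem:order} would give $A^\star<A$.
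\end{proof}

\subsection{Where hyper-equivalent languages can differ}

\citet{fppss} bound the length of a disagreement by $2s-2$, by applying a lemma of \citet{gjm} to the disjoint union of two automata. We apply that lemma only to the part the automata share, their \textit{kernel} \citep{bgs}.

For a string $u$, the language $u^{-1}K=\{v:uv\in K\}$ is a \textit{residual} of $K$. A language in $\C$ has at most $s$ residuals. Its \textit{kernel} consists of the residuals that equal $u^{-1}K$ for infinitely many $u$. The kernel is nonempty and closed under taking residuals. If $K\sim L$, then $u^{-1}K=u^{-1}L$ for all long $u$, so $K$ and $L$ have the same kernel.

Write $X\equiv_iY$ if the languages $X$ and $Y$ agree on all strings of length at least $i$.

\begin{lemma}[Agreement Hierarchy; \citealp{gjm}]\label{lem:hierarchy}
Let $Q$ be a finite set of languages closed under taking residuals. Let $\nu_i$ be the number of $\equiv_i$-classes of $Q$, and let $e$ be the number of $\sim$-classes. Then $\nu_{i+1}<\nu_i$ unless $\equiv_i$ equals $\sim$ on $Q$. In particular, $\equiv_{|Q|-e}$ equals $\sim$ on $Q$.
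\end{lemma}

\begin{proof}
The relations $\equiv_i$ increase with $i$, and their union is $\sim$. We have $X\equiv_{i+1}Y$ exactly when $a^{-1}X\equiv_ia^{-1}Y$ for all $a\in\Sigma$. So once two consecutive relations coincide on $Q$, all later ones do. Finally, $\nu_0=|Q|$ and $\nu_i\ge e$.
\end{proof}

\begin{lemma}[Differences Lie in $U$]\label{lem:short}
Let $K,L\in\C$ be hyper-equivalent, and let $e\ge1$ be the number of $\sim$-classes in their common kernel. Then $K\equiv_{s-e}L$. In particular, $K\sd L\subseteq U$.
\end{lemma}

\begin{proof}
Let the kernel have $\kappa$ elements, and let $|u|=s-\kappa$. Suppose that $u^{-1}K$ is outside the kernel. Then so are the residuals of all $s-\kappa+1$ prefixes of $u$. At most $s-\kappa$ residuals are outside the kernel, so two prefixes have the same residual. Pumping the segment between them shows that this residual is in the kernel, a contradiction.

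Thus $u^{-1}K$ is in the kernel, and so is $u^{-1}L$. These two languages are hyper-equivalent, so Lemma~\ref{lem:hierarchy} applied to the kernel gives $u^{-1}K\equiv_{\kappa-e}u^{-1}L$. This holds for every $u$ of length $s-\kappa$, and hence $K\equiv_{s-e}L$.
\end{proof}

\subsection{The basic algorithm}

Our hallucination-free hypotheses have the form
\[
H(A,C)=(L(A)\setminus U)\cup C,\qquad C\subseteq U .
\]
To build a DFA for $H(A,C)$, use one state for each prefix of a string in $C$, accepting if the prefix is itself in $C$. Once the input is no longer such a prefix, track the state of $A$ and the input length capped at $s-1$. Accept there if the cap is reached and $A$ accepts. This DFA has at most $s|C|+s^2$ states. Given a membership test for $C$, its transitions can be printed one at a time in $O(b)$ additional space.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
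Let $R$ consist of the first $\max\{N-\Delta,0\}$ strings of $U$. Run \textsc{Advance}, and keep one bit for each string of $R$ to record whether it has appeared. The index of an input string in $R$ can be computed with $O(s\log k)$ bits. Output $H(A,C)$, where $C$ is the set of recorded strings.

Eventually $C=K\cap R$. By Proposition~\ref{prop:advance} and Lemma~\ref{lem:short}, eventually $L(A)\setminus U=K\setminus U$ as well. From then on the hypothesis is $K\setminus(U\setminus R)$, and $|U\setminus R|\le\Delta$.
\end{proof}

\subsection{Spending less than one bit per string}

The basic algorithm saves one bit for each string it gives up. To save more, consider three strings $x_0,x_1,x_2$, with indices modulo $3$, and suppose at least one has appeared. Keep a pointer $i$ which asserts that the set of those seen so far is one of
\begin{equation}\label{eq:chain}
\{x_i\}\ \subset\ \{x_i,x_{i+1}\}\ \subset\ \{x_0,x_1,x_2\}.
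\end{equation}
Every nonempty subset of the triple occurs in one of these three chains, so the pointer can be initialized. When $x_{i-1}$ arrives, move the pointer to $i-1$. On $x_i$ or $x_{i+1}$, leave it unchanged. In both cases the assertion remains true.

The pointer has three values. If the target is otherwise known up to one string, at most one string of the triple remains in doubt. Storing two of the three bits would leave the same doubt and use four values.

To use this idea, we must locate triples that have already been hit, and we must limit how the possible targets differ on a triple. The next two lemmas, proved in Appendix~\ref{app:upper}, do this. A \textit{box} is either the empty set or a product $B_1\times\dots\times B_j$ of sets of symbols.

\begin{lemma}[Top-Length Differences Are Boxes]\label{lem:box}
For each hyper-equivalence class in $\C$ there is a set $Z\subseteq\Sigma^{s-2}$ such that every $K$ in the class satisfies $K\cap\Sigma^{s-2}=Z\sd B$ for some box $B\subseteq\Sigma^{s-2}$.
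\end{lemma}

\begin{lemma}[Tile Sketch]\label{lem:sketch}
There are positive integers $h,d$ and, with $n=2^h$, a deterministic automaton with at most $2^{n-d-2}$ states that reads points of $\{0,1\}^h$. Each state $\tau$ carries a family $\cP(\tau)$ of subsets of $\{0,1\}^h$ with the following properties.
\begin{enumerate}
\item[(i)] Whenever the automaton is in state $\tau$, the set of points read so far belongs to $\cP(\tau)$.
\item[(ii)] Let $Z\subseteq\{0,1\}^h$, and let $B$ be a box with $Z\sd B\in\cP(\tau)$. Then all but at most $d+1$ points of $Z\sd B$ lie in every member of $\cP(\tau)$ of the form $Z\sd B'$ with $B'$ a box.
\end{enumerate}
\end{lemma}

The sketch saves $d+2$ bits and gives up at most $d+1$ strings. We use many copies of it.

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
Set $s_0=h+2$ and $c=3^{-h}/2$. A \textit{tile} is a set $uP_1\cdots P_h\subseteq\Sigma^{s-2}$, where $|u|=s-2-h$ and each $P_i$ is a pair $\{2j,2j+1\}\subseteq\Sigma$. Distinct tiles are disjoint, and their number is
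\[
k^{s-2-h}\lfloor k/2\rfloor^h\ge3^{-h}k^{s-2}\ge cN .
\]
We identify each tile with $\{0,1\}^h$ by taking parities. A box of $\Sigma^{s-2}$ meets a tile in a box of $\{0,1\}^h$.

Let $g=\lfloor c\min\{\Delta,N-\Delta\}\rfloor$, so that $gn\le\min\{\Delta,N-\Delta\}$. Run \textsc{Advance}, and run a copy of the sketch on each of the first $g$ tiles. Also keep one bit for each of the first
\[
r=N-\Delta-g(n-d-1)\ge0
\]
strings of $U$ outside these tiles. This leaves $N-gn-r=\Delta-g(d+1)\ge0$ strings of $U$ untracked. The sketches and the bits occupy $g(n-d-2)+r=N-\Delta-g$ bits.

Let $A$ be the current DFA of \textsc{Advance}. Call a DFA $A'$ \textit{plausible} if $L(A')\sim L(A)$, it agrees with the $r$ stored bits, and its trace on each of the $g$ tiles lies in the family $\cP(\tau)$ of that tile's current state. Output $H(A,C)$, where $C$ consists of the tracked strings accepted by every plausible DFA. Membership in $C$ is decided in $O(b)$ space by scanning all DFAs. The total memory is $N-\Delta-g+O(b)$.

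Eventually $L(A)\sim K$, and all strings of $K\cap U$ have appeared. From then on a DFA for $K$ is plausible by Lemma~\ref{lem:sketch}(i). Hence $C\subseteq K$, and the hypothesis has no hallucinations by Lemma~\ref{lem:short}. It contains all strings of $K\setminus U$ and all strings of $K$ with a stored bit. All plausible languages lie in the class of $K$, so Lemmas~\ref{lem:box} and~\ref{lem:sketch}(ii) show that it misses at most $d+1$ target strings in each tile. The gap is at most $g(d+1)+\Delta-g(d+1)=\Delta$.
\end{proof}

When hallucinations are allowed, it suffices to record a small set of strings that meets every large difference between two candidates. Appendix~\ref{app:upper} derives the upper bound in Theorem~\ref{thm:relaxed} in this way.

\section{Lower Bounds}\label{sec:lower}

Fix a learner with gap $\Delta$ that uses $m$ bits. The \textit{content} of a finite sequence of strings from $U$ is the set of strings that occur in it. For a memory state $\sigma$, let $\cS(\sigma)$ be the family of contents of all such sequences that lead from the initial state to $\sigma$.

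For $x\in U$, the language $\Sigma^*\setminus\{x\}$ has a DFA with one state for each prefix of $x$ and one accepting sink. That is $|x|+2\le s$ states, so this language belongs to $\C$. The following lemma is the only property of the learner used in the first two bounds.

\begin{lemma}[Forgotten Strings Are Omitted]\label{lem:forget}
Let $D\subseteq U$. Suppose that $\cS(\sigma)$ has a member containing $D$ and, for each $x\in D$, a member whose intersection with $D$ is $D\setminus\{x\}$. Then $|D|\le\Delta$.
\end{lemma}

\begin{proof}
Take $|D|+1$ sequences that lead to $\sigma$ and have these contents. Continue each with the same enumeration of $\Sigma^*\setminus D$. The resulting streams enumerate $\Sigma^*$ and the languages $\Sigma^*\setminus\{x\}$ for $x\in D$. The learner prints the same hypotheses along all the continuations. Far enough along, the common hypothesis satisfies Definition~\ref{def:gap} for all of these finitely many targets. It therefore omits every $x\in D$, and it omits at most $\Delta$ strings of $\Sigma^*$.
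\end{proof}

\subsection{Large gaps: a three-party rectangle bound}

We feed the learner three sets in turn. Call a triple $(S_1,S_2,S_3)$ of subsets of a ground set $F$ \textit{admissible} if every element of $F$ lies in exactly one or two of them. There are $6^{|F|}$ admissible triples. A \textit{rectangle} on $F$ is a product $\cR_1\times\cR_2\times\cR_3$ of families of subsets of $F$. It is \textit{safe} if it contains no triple whose union misses exactly one element of $F$.

\begin{lemma}[Safe Rectangles Are Small]\label{lem:rectangle}
A safe rectangle on $F$ contains at most $3^{|F|}$ admissible triples.
\end{lemma}

The proof, in Appendix~\ref{app:lower}, adapts the induction of \citet{kaibel} for unique disjointness. \citet{yz} use similar projections of multiparty rectangles.

\begin{proposition}[Large Gaps]\label{prop:large}
$m\ge(N-\Delta)/3$.
\end{proposition}

\begin{proof}
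Given subsets $S_1,S_2,S_3$ of $U$, feed them in this order, listing each in a fixed way. Call the states $(\sigma_1,\sigma_2,\sigma_3)$ reached after the three phases the \textit{transcript}. The triples with a given transcript form a rectangle $\cR$, since the condition on $S_i$ is just that it leads from $\sigma_{i-1}$ to $\sigma_i$, where $\sigma_0$ is the initial state.

Suppose that $\cR$ contains an admissible triple. Then $U\in\cS(\sigma_3)$. By Lemma~\ref{lem:forget}, the set
\[
D=\{x\in U:U\setminus\{x\}\in\cS(\sigma_3)\}
\]
has at most $\Delta$ elements. Put $F=U\setminus D$, and fix an admissible triple on $D$. The members of $\cR$ with this trace on $D$ induce a rectangle on $F$. It is safe, because a triple that covers $D$ and misses only $x\in F$ would put $x$ in $D$.

By Lemma~\ref{lem:rectangle}, the number of admissible triples in $\cR$ is at most
\[
6^{|D|}\,3^{N-|D|}\le6^N\,2^{-(N-\Delta)} .
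\]
There are at most $2^{3m}$ transcripts, and their rectangles cover all $6^N$ admissible triples on $U$. Hence $3m\ge N-\Delta$.
\end{proof}

\subsection{Small gaps: recurrent memory states}

We use two classical results. The Sauer--Shelah lemma \citep{sauer,shelah} states that a family which shatters no set of size $\Delta+1$ has at most $\sum_{i\le\Delta}\binom ji$ traces on any $j$-element set. The theorem of \citet{dilworth} states that a finite poset with no antichain of size $\Delta+1$ can be partitioned into at most $\Delta$ chains.

Applying the first result directly gives only $m\ge N-O(\Delta\log(eN/\Delta))$. To remove the logarithm, we spread each content over the states in which it is recurrent.

\begin{proposition}[Small Gaps]\label{prop:small}
$m\ge N-3\Delta$.
\end{proposition}

\begin{proof}
\textbf{Recurrent states.} For $S\subseteq U$, consider the directed graph on memory states whose edges are the transitions on strings of $S$. Feed each string of $S$ once, starting from the initial state. Among the strongly connected components reachable from the resulting state, choose one with no outgoing edge and call it $\Gamma(S)$. Then:
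\begin{enumerate}
\item[(a)] $S\in\cS(\sigma)$ for every $\sigma\in\Gamma(S)$;
\item[(b)] strings of $S$ never lead out of $\Gamma(S)$;
\item[(c)] for every $\sigma\in\Gamma(S)$, some sequence with content exactly $S$ leads from $\sigma$ back to $\sigma$.
\end{enumerate}
For (c), feed all of $S$ and then return by strong connectivity. Let $\cL(\sigma)=\{S:\sigma\in\Gamma(S)\}$. By (a) and (c), the union of any nonempty subfamily of $\cL(\sigma)$ belongs to $\cS(\sigma)$. Counting in two ways gives
\begin{equation}\label{eq:double}
2^N=\sum_\sigma\ \sum_{S\in\cL(\sigma)}\frac1{|\Gamma(S)|}.
\end{equation}
We show that each inner sum is at most $8^\Delta$. Fix $\sigma$ with $\cL=\cL(\sigma)$ nonempty, and let $I=\bigcap\cL$.

\textbf{Sets far above $I$ have many recurrent states.} For a state $\tau$, let $\overline{\cS}(\tau)$ consist of the intersections of nonempty subfamilies of $\cS(\tau)$. Suppose that $\overline{\cS}(\tau)$ shatters $D$. An intersection with trace $D$ involves a set containing $D$. An intersection with trace $D\setminus\{x\}$ involves a set with that same trace. Lemma~\ref{lem:forget} thus gives $|D|\le\Delta$. By the Sauer--Shelah lemma, the number of traces of $\overline{\cS}(\tau)$ on a $j$-element set is at most
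\[
\sum_{i\le\Delta}\binom ji\le\sum_{i\ge0}\binom ji2^{\Delta-i}=2^\Delta(3/2)^j .
\]
Now take $S\in\cL$, and put $j=|S\setminus I|$. For $T\subseteq S\setminus I$, let $\tau$ be the state reached from $\sigma$ by feeding $T$. By (b), $\tau\in\Gamma(S)$. Every $S'\in\cL$ satisfies $S'\cup T\in\cS(\tau)$, and intersecting these sets gives $I\cup T\in\overline{\cS}(\tau)$. So the states of $\Gamma(S)$ together account for all $2^j$ traces on $S\setminus I$. It follows that
\begin{equation}\label{eq:weight}
\frac1{|\Gamma(S)|}\le2^\Delta(3/4)^{|S\setminus I|}.
\end{equation}

\textbf{Few sets lie close to $I$.} On $V=(\bigcup\cL)\setminus I$, define a preorder by $x\preceq y$ if every member of $\cL$ that contains $y$ also contains $x$. Let $D\subseteq V$ consist of pairwise incomparable elements. The set $\bigcup\cL\in\cS(\sigma)$ contains $D$. For $x\in D$, some member of $\cL$ omits $x$, since $x\notin I$. The union of all such members belongs to $\cS(\sigma)$ and omits $x$. It contains every other $y\in D$, because $x\not\preceq y$. Lemma~\ref{lem:forget} gives $|D|\le\Delta$.

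Apply Dilworth's theorem to the poset of equivalence classes of $\preceq$. It partitions $V$ into $\Delta$ totally preordered sets, some possibly empty. Each $S\in\cL$ meets each part in a downward closed subset, and the downward closed subsets of one part are nested. So $S$ is determined by the sizes of these $\Delta$ intersections, which sum to $|S\setminus I|$. Therefore
\[
\sum_{S\in\cL}(3/4)^{|S\setminus I|}\le\Big(\sum_{j\ge0}(3/4)^j\Big)^{\Delta}=4^\Delta .
\]
Together with \eqref{eq:weight}, this bounds each inner sum of \eqref{eq:double} by $8^\Delta$. Hence $2^N\le2^m8^\Delta$.
\end{proof}

\subsection{The cost of any finite gap}

\begin{proposition}[Finite Gaps]\label{prop:finite}
For every $\Delta$, we have $m^\star(\Delta)\ge m^\triangle(\Delta)\ge(k-1)s\log_2s$.
\end{proposition}

\begin{proof}
The first inequality follows from Definition~\ref{def:gap}. For the second, consider DFAs on $\mathbb Z_s$ in which $0$ is the initial state and the only accepting state. The symbol $0$ adds one, and the other symbols act arbitrarily. There are $s^{(k-1)s}$ such DFAs. Suppose two of them differ on state $i$ and symbol $a$, and the first moves to $j$. Then the first accepts $0^ia0^\ell$ for all $\ell\equiv-j\pmod s$, and the second rejects all these strings. So no two of the languages are hyper-equivalent.

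Each of these languages contains $0^s$. Enumerate it so that $0^s$ appears infinitely often, and consider the memory state just before a sufficiently late occurrence. This state determines the next hypothesis, which is hyper-equivalent to the target. Distinct targets therefore give distinct states.
\end{proof}

Propositions~\ref{prop:large}, \ref{prop:small}, and~\ref{prop:finite} complete the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:lower} proves the lower bound in Theorem~\ref{thm:relaxed}. It also shows that randomized learners need $\Omega(N)$ bits once the gap is below a small constant fraction of $N$.

\section{Conclusion}\label{sec:conclusion}

Hallucination-free generation from $\C$ with gap $\Delta$ takes $\Theta(\max\{N-\Delta,0\}+ks\log s)$ bits. The leading constant is $1$ when $\Delta=o(N)$ and $s\to\infty$.

We have not determined the leading constant when $\Delta$ is a fixed fraction of $N$. As a multiple of $N-\Delta$, it is at least $1/3$ by Theorem~\ref{thm:main} and strictly below $1$ by Theorem~\ref{thm:saving}. The polynomial factor in Theorem~\ref{thm:relaxed} and the full tradeoff for randomized learners also remain open. Our learners take exponential time, and we do not know whether polynomial update time is compatible with the same memory bounds.

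\begin{thebibliography}{99}\small

\bibitem[Angluin(1980)]{angluin}
D.~Angluin. Inductive inference of formal languages from positive data. \emph{Information and Control}, 45(2):117--135, 1980.

\bibitem[Badr et~al.(2009)]{bgs}
A.~Badr, V.~Geffert, and I.~Shipman. Hyper-minimizing minimized deterministic finite state automata. \emph{RAIRO Theoretical Informatics and Applications}, 43(1):69--94, 2009.

\bibitem[Charikar and Pabbaraju(2024)]{cp}
M.~Charikar and C.~Pabbaraju. Exploring facets of language generation in the limit. arXiv:2411.15364, 2024.

\bibitem[Dilworth(1950)]{dilworth}
R.~P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51(1):161--166, 1950.

\bibitem[Flammarion et~al.(2026)]{fppss}
N.~Flammarion, C.~Pabbaraju, H.~Papazov, M.~Stouras, and O.~Svensson. Space-efficient language generation in the limit. arXiv:2606.25777, 2026.

\bibitem[Gawrychowski et~al.(2011)]{gjm}
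P.~Gawrychowski, A.~Je\.z, and A.~Maletti. On minimising automata with errors. In \emph{MFCS}, pages 327--338, 2011.

\bibitem[Gold(1967)]{gold}
E.~M. Gold. Language identification in the limit. \emph{Information and Control}, 10(5):447--474, 1967.

\bibitem[Haussler and Welzl(1987)]{hw}
D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem[Kaibel and Weltge(2015)]{kaibel}
V.~Kaibel and S.~Weltge. A short proof that the extension complexity of the correlation polytope grows exponentially. \emph{Discrete \& Computational Geometry}, 53(2):397--401, 2015.

\bibitem[Kalavasis et~al.(2024)]{kmv}
A.~Kalavasis, A.~Mehrotra, and G.~Velegkas. Characterizations of language generation with breadth. arXiv:2412.18530, 2024.

\bibitem[Kalyanasundaram and Schnitger(1992)]{kasc}
B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics}, 5(4):545--557, 1992.

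\bibitem[Kleinberg et~al.(2026)]{kmsv}
J.~Kleinberg, A.~Mehrotra, A.~Saberi, and G.~Velegkas. On language generation in the limit with bounded memory. arXiv:2605.30324, 2026.

\bibitem[Kleinberg and Mullainathan(2024)]{km}
J.~Kleinberg and S.~Mullainathan. Language generation in the limit. In \emph{NeurIPS}, 2024.

\bibitem[Kleinberg and Wei(2025)]{kw}
J.~Kleinberg and F.~Wei. Density measures for language generation. arXiv:2504.14370, 2025.

\bibitem[K\"otzing and Seidel(2020)]{ks}
T.~K\"otzing and K.~Seidel. Learning languages in the limit from positive information with finitely many memory changes. arXiv:2010.04782, 2020.

\bibitem[Razborov(1992)]{razborov}
A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2):385--390, 1992.

\bibitem[Sauer(1972)]{sauer}
N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13(1):145--147, 1972.

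\bibitem[Savitch(1970)]{savitch}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4(2):177--192, 1970.

\bibitem[Shelah(1972)]{shelah}
S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific Journal of Mathematics}, 41(1):247--261, 1972.

\bibitem[Yang and Zhang(2023)]{yz}
G.~Yang and J.~Zhang. Lifting theorems meet information complexity: Known and new lower bounds of set-disjointness. arXiv:2309.13517, 2023.

\end{thebibliography}

\appendix
\section*{Organization of the Appendix}
\begin{itemize}
\item Appendix~\ref{app:upper} proves Lemmas~\ref{lem:order}, \ref{lem:box}, and~\ref{lem:sketch}, and the upper bound in Theorem~\ref{thm:relaxed}.
\item Appendix~\ref{app:lower} proves Lemma~\ref{lem:rectangle} and the lower bound in Theorem~\ref{thm:relaxed}, and treats randomized learners.
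\end{itemize}

\section{Deferred Proofs from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
By pumping, a DFA with $s^2$ states accepts infinitely many strings exactly when it accepts a string of $J$. Apply this to the product of $A$ and $A'$. Under the hypothesis of the lemma, $J$ avoids $L(A)\setminus L(A')$ and meets $L(A')\setminus L(A)$, so $A<A'$. It also follows that $L(A)\sim L(A')$ exactly when the two languages agree on $J$.

For a product state $p$ and $j<2s^2$, consider the following test: does some string of length exactly $j$ lead from $p$ to a state where exactly one of $A,A'$ accepts? The midpoint recursion of \citet{savitch} decides it in $O(\log^2s+\log k)=O(b)$ space, computing product transitions as needed. With this test, find the least length of a disagreement in $J$, if there is one. Then follow the lexicographically first disagreement of that length one symbol at a time, keeping only the current product state and the remaining length. The final state decides the comparison.

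To find the least DFA or the successor of $A$, scan all encodings and retain the least eligible one. Only three encodings are stored at a time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
All languages in the class have the same kernel. If the kernel has at least two $\sim$-classes, Lemma~\ref{lem:short} shows that these languages agree on $\Sigma^{s-2}$. Take $Z$ to be their common trace, and take $B=\emptyset$.

Otherwise, fix $P$ in the kernel and let $Z=P\cap\Sigma^{s-2}$. Let $K$ be in the class, and let $Q$ be its set of residuals, which contains both $K$ and $P$. For $X\in Q$ and $|u|=s$, both $u^{-1}X$ and $u^{-1}P$ are in the kernel, so they are hyper-equivalent. There are finitely many such $u$, so $X\sim P$. Thus $Q$ is a single $\sim$-class.

If $K\equiv_{s-2}P$, take $B=\emptyset$. If not, Lemma~\ref{lem:hierarchy} applied to $Q$ gives
\[
s\ge\nu_0>\nu_1>\dots>\nu_{s-1}\ge1,
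\]
so $\nu_i=s-i$ for $0\le i\le s-1$. For each $i\le s-2$, the relation $\equiv_{i+1}$ therefore arises from $\equiv_i$ by merging exactly two classes. Consequently there is a set $D_i\subseteq\Sigma^i$ such that, for all $X,Y\in Q$ with $X\equiv_{i+1}Y$,
\[
(X\sd Y)\cap\Sigma^i=\begin{cases}\emptyset&\text{if }X\equiv_iY,\\ D_i&\text{otherwise.}\end{cases}
\]
The set $D_0$ consists of the empty string. For $i\ge1$, choose $X,Y$ from the two merged classes. For each symbol $a$ we have $a^{-1}X\equiv_ia^{-1}Y$, so $a^{-1}D_i$ is either empty or equal to $D_{i-1}$. Hence $D_i=B_i\times D_{i-1}$ for some $B_i\subseteq\Sigma$, and every $D_i$ is a box by induction. Since $\nu_{s-1}=1$, we have $K\equiv_{s-1}P$, and so $(K\sd P)\cap\Sigma^{s-2}=D_{s-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Let $h$ be a sufficiently large constant, and set $d=12h$. A \textit{frame} is a list of $d$ ordered triples of points of $\{0,1\}^h$, such that the $3d$ points have pairwise Hamming distance at least $2$.

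\textbf{A short list of frames.} Choose a random frame one point at a time, uniformly among the points not equal or adjacent to an earlier one. At most $3d(h+1)=o(n)$ points are ever excluded. Fix a set $S$ with $|S|\ge0.45n$. Conditioned on the past, each chosen point lies outside $S$ with probability at most $0.58$. Since $0.58^3<1/5$, the set $S$ meets all $d$ triples with probability at least $(4/5)^d$.

Take $\lceil n(5/4)^d\rceil$ independent frames. The probability that none of them has this property for $S$ is at most $e^{-n}$. By a union bound over at most $2^n$ sets, there is a fixed list of this length in which every such $S$ meets all triples of some frame.

\textbf{The automaton.} While the set $S$ of points read has size below $0.45n$, store $S$ and let $\cP(\tau)=\{S\}$. As soon as $|S|\ge0.45n$, select the first frame whose triples all meet $S$, and let $W$ be its set of points. From then on, store the index of the frame, the set $S\setminus W$, and one pointer per triple, initialized and updated as described after \eqref{eq:chain}. The family $\cP(\tau)$ consists of the sets that equal the stored set outside $W$ and whose trace on each triple lies in the chain \eqref{eq:chain} of its pointer. Property (i) holds by construction.

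The first phase has at most $2^{\gamma n}$ states, where $\gamma<1$ is the binary entropy of $0.45$. The second phase has at most
\[
2n(5/4)^d\cdot2^{n-3d}\cdot3^d=2\,\big(2(15/16)^{12}\big)^h\cdot2^{n-d}
\]
states. Since $(15/16)^{12}<1/2$, both counts are $o(2^{n-d})$ as $h\to\infty$. For large $h$ their sum is at most $2^{n-d-2}$.

\textbf{Property (ii).} It is trivial in the first phase. In the second phase, suppose that $Z\sd B$ and $Z\sd B'$ both belong to $\cP(\tau)$. Then $B\sd B'\subseteq W$.

Suppose that $x\in B\setminus B'$. Because $B'$ is a box, there is a coordinate $i$ such that no point of $B'$ agrees with $x$ in coordinate $i$. The box $\{y\in B:y_i=x_i\}$ therefore lies in $B\setminus B'\subseteq W$. No two points of $W$ are adjacent, so this box is $\{x\}$. Thus $B$ is a point or an edge of the cube, and $B\cap W=\{x\}$.

Let $E=B\cap W$ if this is a single point, and let $E=\emptyset$ otherwise. The set $E$ does not depend on $B'$, and we have shown that $B\setminus B'\subseteq E$. The same argument with the roles exchanged gives $|B'\setminus B|\le1$.

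On a triple disjoint from $E$, the traces of $Z\sd B$ and $Z\sd B'$ thus differ in at most one point. Both lie in the same chain \eqref{eq:chain}. So the only point that $Z\sd B'$ can lack is the one that separates the trace of $Z\sd B$ from its predecessor in the chain, and this point does not depend on $B'$. At most one triple meets $E$. There at most two points can be lacking, since the bottom point of the chain is always present. The total is at most $d+1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:relaxed}]
We use a net in the sense of \citet{hw}, constructed greedily. Call a pair of DFAs \textit{far} if their languages differ on more than $\Delta$ strings of $U$. There are at most $2^{4b}$ far pairs. In any collection of far pairs, averaging gives a string of $U$ that distinguishes at least a fraction $(\Delta+1)/N$ of them.

Build a list $R$ by repeatedly adding a string that distinguishes the most far pairs not yet distinguished. After $r=\lceil4bN/(\Delta+1)\rceil$ steps, at most $2^{4b}e^{-4b}<1$ pairs remain. Each step needs only $O(b)$ space besides the list, by scanning all strings of $U$ and all pairs. Since $\Delta<N$, the total space is $O(rs\log k)=O(ks^2\log s\log k)\cdot N/(\Delta+1)$.

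Run \textsc{Advance}, and record which strings of $R$ have appeared. Output the first DFA $A'$ such that $L(A')\sim L(A)$ and $L(A')\cap R$ is the recorded set. If there is none, output $A$. Eventually a DFA for $K$ qualifies, and every qualifying $A'$ satisfies $L(A')\sim K$ and agrees with $K$ on $R$. By Lemma~\ref{lem:short}, $L(A')\sd K\subseteq U$. The pair is not far, so $|L(A')\sd K|\le\Delta$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:rectangle}]
We use induction on $|F|$. The case $F=\emptyset$ is trivial. Let $\cR$ be safe, fix $x\in F$, and put $F'=F\setminus\{x\}$.

For $j\in\{1,2,3\}$, form $\cR^{(j)}$ by taking the triples of $\cR$ with $x\in S_j$ and deleting $x$ from all three sets. This is a rectangle on $F'$. It is safe, because each of its triples comes from a triple of $\cR$ that covers $x$. By induction, it contains at most $3^{|F|-1}$ admissible triples.

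Fix an admissible triple $T$ on $F'$. Each pattern in $\{0,1\}^3$ specifies an extension of $T$ to $F$, by saying which of the three sets receive $x$. The patterns whose extensions lie in $\cR$ form a product $E=E_1\times E_2\times E_3$. Suppose that $E$ is nonempty. It does not contain $(0,0,0)$, since that extension misses only $x$. Hence $E_i=\{1\}$ for some $i$.

Let $G=\{j:1\in E_j\}$. Every pattern of weight one or two in $E$ has support $\{i,j\}$ for some $j\in G$, possibly $j=i$. So $T$ has at most $|G|$ admissible extensions in $\cR$. On the other hand, $T\in\cR^{(j)}$ for every $j\in G$. Summing over $T$, the number of admissible triples in $\cR$ is at most the sum of their numbers in $\cR^{(1)}$, $\cR^{(2)}$, and $\cR^{(3)}$. This is at most $3^{|F|}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:relaxed}]
This is the Index argument of \citet{fppss}, applied to languages that need fewer states. Let $\ell\ge0$ be the least integer with $k^\ell>2\Delta$, so that $k^\ell\le2k(\Delta+1)$. If $\ell>s-2$, then $N<2k^{s-2}\le4\Delta$. The claimed bound is then below $1$ and follows from Proposition~\ref{prop:finite}.

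Otherwise, for $u\in\Sigma^{s-2-\ell}$ let $B_u=u\Sigma^\ell$. The language $\Sigma^*\setminus B_u$ is recognized by a path of $s-1$ states and an accepting sink, so it belongs to $\C$. For each $X\subseteq\Sigma^{s-2-\ell}$, feed the learner $\bigcup_{u\in X}B_u$.

Suppose that distinct sets $X,X'$ lead to the same state, and say $u\in X\setminus X'$. Continue both runs with one enumeration of $\Sigma^*\setminus B_u$. The two targets are $\Sigma^*$ and $\Sigma^*\setminus B_u$, and a sufficiently late common hypothesis is within $\Delta$ of both. This contradicts $|B_u|>2\Delta$. All the states are therefore distinct, and
\[
m^\triangle(\Delta)\ge k^{s-2-\ell}\ge\frac{N}{4k(\Delta+1)}.\qedhere
\]
\end{proof}

\paragraph{Randomized learners.}
Suppose that an $m$-bit randomized learner satisfies Definition~\ref{def:gap} with probability at least $3/4$ on every enumeration fixed in advance. We show that $2m+\Delta+1=\Omega(N)$. In the unique disjointness problem, Alice and Bob hold $X,Y\subseteq U$ with $|X\cap Y|\le1$ and must decide whether $X\cap Y$ is empty. Every public-coin protocol with error at most $1/3$ communicates $\Omega(N)$ bits \citep{kasc,razborov}.

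Alice feeds $U\setminus X$ to the learner and sends its state. Bob feeds $U\setminus Y$ and sends the new state back. Using public coins, both then run the learner on the first $T$ strings of a fixed enumeration of $\Sigma^*\setminus U$, and obtain the same hypothesis $H$. The target is $\Sigma^*\setminus(X\cap Y)\in\C$. There are finitely many inputs, so for some fixed $T$ the hypothesis meets both conditions of Definition~\ref{def:gap} with probability at least $2/3$ on each of them.

Let $D=U\setminus L(H)$. If $|D|>\Delta$, the players declare that the sets intersect. Otherwise Alice sends $X\cap D$ using $\Delta$ bits, and Bob announces whether it meets $Y$. Whenever $H$ meets both conditions, disjoint inputs give $|D|\le\Delta$ and intersecting inputs give $X\cap Y\subseteq D$. The answer is then correct, and the protocol uses at most $2m+\Delta+1$ bits.

\end{document}
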